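\documentclass[aps,preprint,pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tb}{{\tilde b}}
\newcommand{\tir}{{\tilde r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Consistent probabilities for measurements of finite accuracy\\ in the final state proposal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the final state proposal [G.T. Horowitz and J.M. Maldacena, J. High Energy Phys. 02 (2004) 008], an observer may test the entanglement of a Hawking quantum first with the early radiation and then with its interior partner. For perfectly sharp tests the decoherence functional yields no probabilities [R. Bousso and D. Stanford, Phys. Rev. D {\bf 89}, 044038 (2014)]. The Aharonov-Bergmann-Lebowitz rule does yield them [E. Cohen and M. Nowakowski, arXiv:1705.06495], but they are acausal, and both tests succeed with probability at most $1/28$.
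We determine how sharp the tests can be, keeping the same boundary conditions and the same interior. Consider maximally entangled systems of dimension $d$, and tests that accept an orthogonal state with probabilities at most $\eps_1$ and $\eps_2$. Such tests can be chosen so that their histories decohere exactly if and only if $d^2\eps_1\eps_2\ge(1-\eps_1)(1-\eps_2)$. The two rules then agree, the second test does not affect the first, and both succeed with certainty. For a thermal bosonic mode any nonzero error is enough. In that case every pair of exterior and interior measurements of finite range can be implemented, to any prescribed accuracy, with exactly decoherent histories.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Hawking's calculation of black hole evaporation suggests that pure states end up as mixed ones \cite{Haw}. Horowitz and Maldacena (HM) proposed to restore unitarity through a final boundary condition at the singularity, which teleports the infalling information into the radiation \cite{HM}. Gottesman and Preskill noted that this condition has to undo the interactions that take place behind the horizon \cite{GP}. Interest in the proposal was renewed by the firewall argument of Almheiri, Marolf, Polchinski and Sully (AMPS) \cite{AMPS}, because post-selection lets a late Hawking quantum $b$ be entangled both with a subsystem $r$ of the early radiation and with its interior partner $\tb$ \cite{LP,Poly}.

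Bousso and Stanford \cite{BS} examined an observer who tests these two entanglements in that order. They found that the histories do not decohere, and they expected the same of thermally entangled quanta. Cohen and Nowakowski \cite{CN} replied that the rule of Aharonov, Bergmann and Lebowitz (ABL) \cite{ABL} assigns probabilities to all four outcomes. These probabilities, however, are hardly what the proposal needs. Both tests succeed with probability $1/(3d^4-6d^2+4)$, where $d$ is the dimension of $b$. Moreover, as already noted in \cite{BS}, the result of the first test then depends on whether the second is performed.

Later work has followed two lines. One appeals to the complexity of extracting $r$ \cite{HH,LP,AEHPV}, or to rules that depend on the observer \cite{EGH}. The other, which is closest to this paper, changes the system on which the second test acts. Almheiri \cite{Alm} observed that extracting $r$ introduces more than one candidate interior, and that both tests succeed if the second acts on the interior suggested by entanglement wedge reconstruction. In effect $\tb$ is identified with $r$. Chandrasekaran \cite{Cha} obtained this identification, up to exponentially small corrections, from topology change in Jackiw-Teitelboim gravity.

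We will show that consistent probabilities can be obtained exactly, with none of these additional ingredients, in the very model where they were found to fail. It suffices to give the apparatus a memory and a small error. Theorem~\ref{thm1} finds the precise error that is needed in the setting of \cite{BS,CN}, and the least possible interference between histories when the error is smaller. For equal errors the threshold is $1/(d+1)$. Theorem~\ref{thm2} goes beyond the two AMPS tests and beyond maximal entanglement. For a thermal mode it covers all measurements of finite range with arbitrarily small error, and it reproduces the probabilities associated with identifying $\tb$ and $r$, although the two remain independent systems.

\section{Two rules, one set of amplitudes}\label{sec2}

We first express the decoherence functional and the ABL rule through the same vectors, and then compare them for tests that are not perfectly sharp.

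\subsection{The decoherence functional}

Let $\tir$ be the interior partner of $r$. Each of $\tir,r,\tb,b$ has an orthonormal basis of levels $\ket{i}$, $0\le i<d$, where $2\le d\le\infty$. Put $\ket{\Phi}=\sum_i\sqrt{\lambda_i}\ket{i,i}$, where the $\lambda_i$ are positive, non-increasing and sum to one. The initial and final states are
\begin{equation}\label{bc}
\ket{u}=\ket{\Phi}_{\tir r}\ket{\Phi}_{\tb b},\qquad
\bra{f}=\sum_i\lambda_i^{-1/2}\bra{i,i}_{\tir\tb},
\end{equation}
so that $\langle f|u\rangle=\ket{\Phi}_{rb}$. The choice $\lambda_i=1/d$ is the model of \cite{BS,CN}. A thermal bosonic mode has $d=\infty$ and geometrically decreasing $\lambda_i$, and $\bra f$ then carries the inverse Boltzmann factors prescribed in \cite{BS}.

The observer carries a memory $M$, prepared in a state $\ket0$. As is done in \cite{BS,CN} for $b$, which is also carried inside, we impose no final condition on $M$. This expresses the assumption that what falls in returns unitarily in later radiation. For bounded operators $Y$ on $rbM$ and $X$ on $\tb bM$, define a vector of $rbM$ by
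\begin{equation}\label{L}
L(X,Y)=\bra{f}XY\ket{u}\ket0=\sum_i\bra{i}_{\tb}\,XY\,\ket{i}_r\ket{\Phi}_{\tb b}\ket0 .
\end{equation}
For $d=\infty$ the series is the definition, and we consider only experiments for which it converges in norm. Write $X^\sharp$ for $X$ with $\tb$ relabeled as $r$, and $\ket{\Phi,0}=\ket\Phi_{rb}\ket0$. Equation~(\ref{L}) gives the teleportation identities (compare \cite{LP,Poly})
\begin{equation}\label{marg}
L(1,Y)=Y\ket{\Phi,0},\qquad L(X,1)=X^\sharp\ket{\Phi,0}.
\end{equation}

An experiment is a projective measurement $\{P_\alpha\}$ on $rbM$ outside the horizon, followed by a projective measurement $\{Q_\beta\}$ on $\tb bM$ inside. Its branches are $\ket{\psi_{\alpha\beta}}=L(Q_\beta,P_\alpha)$. The first pointer stays outside and decoheres $\alpha$. The second pointer decoheres nothing, since the Gottesman-Preskill correction undoes its coupling \cite{BS}. The decoherence functional \cite{GMH} is therefore
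\begin{equation}\label{D}
D(\alpha\beta,\alpha'\beta')=\delta_{\alpha\alpha'}\langle\psi_{\alpha\beta'}|\psi_{\alpha\beta}\rangle .
\end{equation}
We call the experiment \emph{consistent} if $D$ is exactly diagonal. This is the criterion of \cite{BS}.

\subsection{The ABL rule}

If both pointers escape the final condition, one obtains instead the ABL rule used in \cite{CN},
\begin{equation}\label{ABL}
Pr(\alpha,\beta)=\frac{\|\psi_{\alpha\beta}\|^2}{\sum_{\alpha',\beta'}\|\psi_{\alpha'\beta'}\|^2}.
\end{equation}
For a consistent experiment, Eq.~(\ref{marg}) and orthogonality give $\sum_\beta\|\psi_{\alpha\beta}\|^2=\|P_\alpha\ket{\Phi,0}\|^2$. The denominator is then one and the two rules agree. The distribution of $\alpha$ is also the same as it would be without the interior measurement, which is what we mean by \emph{causal} probabilities.

\subsection{Tests of finite accuracy}

The sharp tests of \cite{BS,CN} are $\Pi_1=\proj{\Phi}_{rb}$ and $\Pi_2=\proj{\Phi}_{\tb b}$. A bar will denote the complementary projector. We say that projectors $P$ on $rbM$ and $Q$ on $\tb bM$ are \emph{tests with errors} $\eps_1,\eps_2\in[0,1)$ if
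\begin{equation}\label{test}
\Pi_1\le\bra0P\ket0\le\Pi_1+\eps_1\bar\Pi_1,\qquad
\Pi_2\le\bra0Q\ket0\le\Pi_2+\eps_2\bar\Pi_2 .
\end{equation}
As usual in state verification \cite{PLM}, the right state always passes, and an orthogonal state passes with probability at most $\eps_1$ or $\eps_2$. We label passing by $1$ and failing by $0$.

Such tests still do what AMPS require. Indeed $\|(P-\Pi_1)\ket0\|^2=\|\bra0P\ket0-\Pi_1\|\le\eps_1$ in operator norm, and likewise for $Q$. Hence, even though the memory is shared,
\begin{equation}\label{close}
\|(QP-\Pi_2\Pi_1)\ket0\|\le\sqrt{\eps_1}+\sqrt{\eps_2},
\end{equation}
and the same holds for the other three outcomes. Since $\|\Pi_2\Pi_1\|=\lambda_0<1$, no state of $r\tb b$ in ordinary quantum mechanics passes both tests with probability above $(\lambda_0+\sqrt{\eps_1}+\sqrt{\eps_2})^2$. For small errors, certain success is thus incompatible with the monogamy of entanglement.

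In the HM model everything is determined by the single vector $\ket\xi=-L(\bar Q,\bar P)$.

\begin{lemma}\label{lem}
For any two tests the following are equivalent: (i) $\xi=0$; (ii) the experiment is consistent; (iii) its ABL probabilities are causal; (iv) $Pr(1,1)=1$.
\end{lemma}

\pf By Eq.~(\ref{test}), $\bar P$ and $\bar Q^\sharp$ annihilate $\ket{\Phi,0}$. Equation~(\ref{marg}) then gives $\psi_{00}+\psi_{01}=\psi_{00}+\psi_{10}=0$ and $\psi_{10}+\psi_{11}=\ket{\Phi,0}$. Therefore
\begin{equation}\label{branches}
\psi_{01}=\psi_{10}=-\psi_{00}=\xi,\qquad\psi_{11}=\ket{\Phi,0}-\xi .
\end{equation}
If $\xi=0$ only one branch survives, and (ii)--(iv) follow. If $\xi\neq0$, then $D(00,01)=-\|\xi\|^2\ne0$. In addition the first test, which alone never fails, fails with positive ABL probability, so (iii) and (iv) are false. \epf

Changing the probability rule therefore cannot repair an inconsistent pair of tests without giving up causality. For the sharp tests, $\Pi_1\ket{i}_r\ket\Phi_{\tb b}=\lambda_i\ket{i}_\tb\ket\Phi_{rb}$, and similarly for $\Pi_2$. Thus $L(\Pi_2,\Pi_1)=\sum_i\lambda_i^{5/2}\ket{i,i}\ket0$, and $\|\xi\|$ equals
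\begin{equation}\label{gamma}
\gamma=\Big[\sum_i\lambda_i(1-\lambda_i^2)^2\Big]^{1/2}\in(0,1).
\end{equation}
When $\lambda_i=1/d$ we have $\xi=(1-d^{-2})\ket{\Phi,0}$, and Eq.~(\ref{branches}) reproduces Table~2 of \cite{BS} and the four probabilities of \cite{CN}.

\section{Reconciling the predictions of the two rules}\label{sec3}

\subsection{An introductory example}\label{sec3a}

We begin with maximally entangled qubits. The observer picks an axis $n\in\{x,y,z\}$ uniformly at random and keeps it in the memory. (Formally, $\ket0$ is a superposition of three states that control the tests.) She measures the parity projector $(1+\sigma_n^*\otimes\sigma_n)/2$ on $rb$, enters the black hole, and measures the same projector on $\tb b$. Its average over $n$ is $\frac13+\frac23\proj\Phi$, so both errors are $1/3$. The two tests commute, so $\bar Q\bar P\ket u\ket0=\bar P\bar Q\ket u\ket0=0$. By Lemma~\ref{lem} both succeed with certainty, compared with probability $1/28$ for the sharp tests. In ordinary quantum mechanics they cannot both succeed with probability above $\frac13+\frac13\|\Pi_1+\Pi_2\|=\frac56$. This protocol is a close relative of the monogamy games of \cite{TFKW}.

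The example extends to any finite $d$ and any $\lambda_i$. Given an orthonormal basis $\{e_k\}$, let $Y_{1k}$ project $b$ onto the direction of $\langle e_k|\Phi\rangle$, and put $Y_{0k}=1-Y_{1k}$. Yu, Shang and G\"uhne \cite{YSG} give a probability distribution over bases for which the average of $\sum_k\proj{e_k}\otimes Y_{1k}$ accepts $\Phi$ with certainty, and accepts orthogonal states with probability at most $\lambda_0/(1+\lambda_0)$. Let the observer use the same randomly drawn projector for both tests. We may even replace the vacuum $\ket\Phi_{\tb b}$ in Eq.~(\ref{L}) by an arbitrary state $\ket\omega$. Summing in the basis $\{e_k\}$, we find for each draw
\begin{equation}
\psi_{\alpha\beta}=\sum_k\ket{e_k}_r\,Y_{\beta k}Y_{\alpha k}\langle e_k|\omega\rangle=\delta_{\alpha\beta}P_\alpha\ket\omega_{rb}.
\end{equation}
These tests are consistent for every state of the horizon, and they can detect a firewall as well as confirm the vacuum. We now ask how small the errors can be.

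\subsection{The exact threshold for maximally entangled modes}

\begin{theorem}\label{thm1}
Let $d$ be finite and $\lambda_i=1/d$. Put $a=\sqrt{(1-\eps_1)(1-\eps_2)}$ and
\begin{equation}\label{kappa}
\kappa=(1-d^{-2})\,a\,\max\{0,\;a-d\sqrt{\eps_1\eps_2}\}.
\end{equation}
Over all memories and all tests with errors $\eps_1,\eps_2$, the minimum of $|D(00,01)|$ is $\kappa^2$, and it is attained with a memory of dimension $d^2-1$. Tests with the properties in Lemma~\ref{lem} exist if and only if
\begin{equation}\label{threshold}
d^2\eps_1\eps_2\ge(1-\eps_1)(1-\eps_2).
\end{equation}
If $\kappa\le1/2$, the maximum of $Pr(1,1)$ is $(1-\kappa)^2/[(1-\kappa)^2+3\kappa^2]$. If $\kappa>1/2$, then $Pr(1,1)<1/4$.
\end{theorem}

\pf Let $\ket v=\ket\Phi_{\tir\tb}\ket\Phi_{rb}$ and $s=1-d^{-2}$. Then
\begin{equation}
\bra\Phi_{rb}\bra f=d\bra v,\qquad\langle v|u\rangle=1/d,\qquad\Pi_1u=v/d,\qquad\Pi_2v=u/d .
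\end{equation}
The unit vectors $u'=\bar\Pi_1u/\sqrt s$ and $v'=\bar\Pi_2v/\sqrt s$ lie in the plane of $u$ and $v$. They satisfy $\langle v|u'\rangle=\langle u|v'\rangle=0$ and $\langle v'|u'\rangle=-1/d$.

\emph{Lower bound.} In this paragraph these four vectors carry the factor $\ket0$. By Eq.~(\ref{test}), $\bar Pv=\bar Qu=0$, while $\eta_1=\bra{u'}P\ket{u'}\le\eps_1$ and $\eta_2=\bra{v'}Q\ket{v'}\le\eps_2$. Write
\begin{equation}
\bar Pu'=(1-\eta_1)u'+t_1,\qquad\bar Qv'=(1-\eta_2)v'+t_2 .
\end{equation}
Since $\bar P$ and $\bar Q$ are projectors, $\|t_j\|^2=\eta_j(1-\eta_j)$. The vector $t_1$ is orthogonal to $u'$ and $v$, and $t_2$ is orthogonal to $v'$ and $u$, so both are orthogonal to the whole plane. It follows that
\begin{equation}
\langle\Phi,0|\xi\rangle=-d\bra v\bar Q\bar P\ket u=-ds\bra{v'}\bar Q\bar P\ket{u'}
=s(1-\eta_1)(1-\eta_2)-ds\langle t_2|t_1\rangle .
\end{equation}
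Let $x=\mathrm{Re}\langle\Phi,0|\xi\rangle$ and $a'=\sqrt{(1-\eta_1)(1-\eta_2)}\ge a$. The Cauchy-Schwarz inequality gives $x\ge sa'(a'-d\sqrt{\eta_1\eta_2})$. Whenever $\kappa>0$, this implies
\begin{equation}\label{lower}
\|\xi\|\ge x\ge\kappa .
\end{equation}

\emph{Construction.} Equality requires $t_1$ and $t_2$ to be parallel, although the tests act on different systems. To arrange this we construct maps $T:rb\to rbM$ and $S:\tb b\to\tb bM$ with
\begin{equation}\label{TS}
\bra0T=0,\quad\bra0S=0,\quad T^\dagger T=\bar\Pi_1,\quad S^\dagger S=\bar\Pi_2,\quad Tu=Sv .
\end{equation}
Let $g$ and $h$ run over the $d^2$ generalized Pauli operators. Let $\Pi_1^g$ and $\Pi_2^g$ project $rb$ and $\tb b$, respectively, onto the Bell state $(1\otimes g)\ket\Phi$. The operators $h_\tir\otimes h^*_r\otimes h^*_\tb\otimes h_b$ form a representation of $\mathbb Z_d^2$ and are traceless for $h\ne1$. Their common fixed space $\mathcal K$ thus has dimension $d^4/d^2=d^2$. It contains $u$ and $v$. It is preserved by the Bell projectors, because Bell states are eigenvectors of $h^*\otimes h$. Since $u$ is maximally mixed on $rb$ and $v$ is maximally mixed on $\tb b$, the families
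\begin{equation}
x_g=d\,\Pi_1^gu,\qquad y_g=d\,\Pi_2^gv
\end{equation}
are two orthonormal bases of $\mathcal K$, with $x_1=v$ and $y_1=u$.

Choose an orthonormal basis $w_1,\dots,w_{d^2-2}$ for the orthogonal complement of $u$ and $v$ in $\mathcal K$. Give the memory the basis $\ket0,\dots,\ket{d^2-2}$, and set
\begin{equation}
\ket\Omega=\sqrt{\frac{d^2-1}{d^2-2}}\;\sum_{m=1}^{d^2-2}\ket{w_m}\ket m_M .
\end{equation}
For $g\ne1$ we have $\langle x_g|v\rangle=0$ and $|\langle x_g|u'\rangle|^2=1/(d^2-1)$. Hence $\langle x_g|\Omega\rangle$ is a unit vector of $M$ orthogonal to $\ket0$, whereas $\langle x_1|\Omega\rangle=0$. The same is true of the $y_g$. The maps
\begin{equation}
T=\sum_{g\ne1}\Pi_1^g\otimes\langle x_g|\Omega\rangle,\qquad
S=\sum_{g\ne1}\Pi_2^g\otimes\langle y_g|\Omega\rangle
\end{equation}
therefore satisfy Eq.~(\ref{TS}), with $Tu=Sv=\Omega/d$.

Now define
\begin{equation}
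W_1=\sqrt{1-\eps_1}\,\bar\Pi_1\otimes\ket0+\sqrt{\eps_1}\,T,\qquad
W_2=\sqrt{1-\eps_2}\,\bar\Pi_2\otimes\ket0+\sqrt{\eps_2}\,S .
\end{equation}
Since $W_j^\dagger W_j=\bar\Pi_j$, the operators $\bar P=W_1W_1^\dagger$ and $\bar Q=W_2W_2^\dagger$ are projectors. They obey $\bra0\bar P\ket0=(1-\eps_1)\bar\Pi_1$ and $\bra0\bar Q\ket0=(1-\eps_2)\bar\Pi_2$, so Eq.~(\ref{test}) holds. Using $\bar\Pi_2\bar\Pi_1u=-\bar\Pi_2v/d$, $S^\dagger Tu=\bar\Pi_2v$ and $\bra fS\ket v=\bra fT\ket u=T\ket\Phi=0$, we obtain
\begin{align}
\bar P\ket u\ket0&=\sqrt{1-\eps_1}\,W_1\ket u,\nonumber\\
W_2^\dagger W_1\ket u&=(\sqrt{\eps_1\eps_2}-a/d)\,\bar\Pi_2\ket v,\\
\bra fW_2\bar\Pi_2\ket v&=\sqrt{1-\eps_2}\,ds\,\ket{\Phi,0}.\nonumber
\end{align}
Together these give $\xi=sa(a-d\sqrt{\eps_1\eps_2})\ket{\Phi,0}$. If $a-d\sqrt{\eps_1\eps_2}$ is negative, we reduce both errors until it vanishes, which Eq.~(\ref{test}) allows. In every case we obtain $\xi=\kappa\ket{\Phi,0}$. Since $|D(00,01)|=\|\xi\|^2$, this and Eq.~(\ref{lower}) prove the first two assertions.

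\emph{Success probability.} The case $\kappa=0$ is Lemma~\ref{lem}. For $\kappa>0$, Eq.~(\ref{branches}) gives $Pr(1,1)=\nu/(\nu+3)$ with $\nu=1+(1-2x)/\|\xi\|^2$. By Eq.~(\ref{lower}), $\nu<1$ if $\kappa>1/2$, and $\nu\le(1-\kappa)^2/\kappa^2$ if $\kappa\le1/2$. The construction attains the latter value. \epf

For equal errors, Eq.~(\ref{threshold}) reads $\eps\ge1/(d+1)$. The tests of Sec.~\ref{sec3a} are thus optimal among tests with equal errors on maximally entangled modes. If $b$ consists of $n$ qubits, an error of $2^{-n}$ raises the probability of double success from about $2^{-4n}/3$ to one. On the other hand, if either test is perfectly sharp, no choice of the other makes the experiment consistent.

\subsection{Thermal modes and general measurements}

Now let the $\lambda_i$ be arbitrary. Consider ideal projective measurements $\{P_\alpha\}$ on $rb$ and $\{Q_\beta\}$ on $\tb b$, each with finitely many outcomes labeled $0,1,2,\dots$. Call a level $i$ \emph{idle} if, for every $j\ne i$, the states $\ket{i,j}$ and $\ket{j,i}$ give outcome $0$ with certainty in both measurements. For $\alpha,\beta\ge1$ put
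\begin{equation}\label{gab}
\gamma_{\alpha\beta}=\big\|Q_\beta^\sharp P_\alpha\ket{\Phi,0}-L(Q_\beta,P_\alpha)\big\| .
\end{equation}

Two cases matter here. For the sharp tests every level is idle and $\gamma_{11}=\gamma$. The other case is that of measurements of \emph{finite range}, for which all $P_\alpha$ and $Q_\beta$ with $\alpha,\beta\ge1$ are supported on levels below some $N$. These describe detectors that report $0$ when they overflow. All levels from $N$ on are then idle, and the series in Eq.~(\ref{gab}) are finite sums.

\begin{theorem}\label{thm2}
Let $0<\eps<1$, and suppose that the series in Eq.~(\ref{gab}) converge. Suppose also that there are disjoint finite sets $I_{\alpha\beta}$ of idle levels, for $\alpha,\beta\ge1$, with
\begin{equation}\label{size}
\eps(1-\eps)\big(|I_{\alpha\beta}|-2\big)\ge\gamma_{\alpha\beta}+4\eps .
\end{equation}
Then there are projective measurements $\{P'_\alpha\}$ on $rbM$ and $\{Q'_\beta\}$ on $\tb bM$ such that
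\begin{equation}\label{approx}
\|\bra0P'_\alpha\ket0-P_\alpha\|\le\eps,\qquad\|(P'_\alpha-P_\alpha)\ket0\|\le\sqrt\eps,
\end{equation}
the same bounds hold for $Q'_\beta$, and for all $\alpha,\beta\ge0$
\begin{equation}\label{target}
L(Q'_\beta,P'_\alpha)=Q_\beta^\sharp P_\alpha\ket{\Phi,0}.
\end{equation}
This experiment is consistent, and both rules give $Pr(\alpha,\beta)=\|Q^\sharp_\beta P_\alpha\ket\Phi\|^2$.
\end{theorem}

The idea is that each idle level can contribute an amplitude of order $\eps$ to Eq.~(\ref{L}), and that the memory lets these contributions add coherently.

\medskip
\pf Put $A_\alpha=\bigcup_\beta I_{\alpha\beta}$, $B_\beta=\bigcup_\alpha I_{\alpha\beta}$ and $I=\bigcup_\alpha A_\alpha$. The memory has an orthonormal basis consisting of $\ket0$ and states $\ket{\mu_{ik}}$, with $i\in I$ and $0\le k<d$. For $i\in I$ let
\begin{equation}
\ket{\Phi_i}=\frac{\ket\Phi-\sqrt{\lambda_i}\ket{i,i}}{\sqrt{1-\lambda_i}},\qquad R_i=1-\proj{i}_b,
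\end{equation}
and let $\ket{\chi_i}=\sum_k\ket{\chi_{ik}}_r\ket k_b$ be a unit vector, to be chosen below. For $i\in I$ and $j\ne i$ define
\begin{align}
\ket{p_{ij}}&=\sqrt\eps\,\ket{i,j}_{rb}\ket0+\sqrt{1-\eps}\,\sum_k\ket{\chi_{ik}}_r\ket j_b\ket{\mu_{ik}},\nonumber\\
\ket{q_{ij}}&=\sqrt\eps\,\ket{i,j}_{\tb b}\ket0+\sqrt{1-\eps}\,\ket{\Phi_i}_{\tb b}\ket{\mu_{ij}} .
\end{align}
Each family is orthonormal. For $\alpha,\beta\ge1$ set
\begin{align}
P'_\alpha&=P_\alpha\otimes\proj0+\sum_{i\in A_\alpha}\sum_{j\ne i}\proj{p_{ij}},\nonumber\\
Q'_\beta&=Q_\beta\otimes\proj0+\sum_{i\in B_\beta}\sum_{j\ne i}\proj{q_{ij}} .
\end{align}
Because the levels in $I$ are idle, each line defines mutually orthogonal projectors. Let $P'_0$ and $Q'_0$ complete them to the identity.

Let $J_\alpha$ project $rb$ onto the span of the $\ket{i,j}$ with $i\in A_\alpha$, $j\ne i$. Define $K_\beta$ on $\tb b$ in the same way from $B_\beta$. Then $\bra0P'_\alpha\ket0=P_\alpha+\eps J_\alpha$ and $(P'_\alpha-P_\alpha)\ket0=\sqrt\eps\sum_{i\in A_\alpha,\,j\neq i}\ket{p_{ij}}\bra{i,j}$, with analogous formulas for $Q'_\beta$. This proves Eq.~(\ref{approx}), including the outcome $0$, since the $A_\alpha$ are disjoint and so are the $B_\beta$. It also shows that
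\begin{equation}\label{same}
P'_\alpha\ket{\Phi,0}=P_\alpha\ket{\Phi,0},\qquad(Q'_\beta)^\sharp\ket{\Phi,0}=Q_\beta^\sharp\ket{\Phi,0}
\end{equation}
for all outcomes.

We next compute the $l$th term of $L(Q'_\beta,P'_\alpha)$ for $\alpha,\beta\ge1$. We have
\begin{equation}\label{step}
P'_\alpha\ket l_r\ket\Phi_{\tb b}\ket0=(P_\alpha+\eps J_\alpha)\ket l_r\ket\Phi_{\tb b}\ket0
+\sqrt{\eps(1-\eps)(1-\lambda_l)}\,\ket{\Phi_l}_{\tb b}\sum_k\ket{\chi_{lk}}_r\ket{\mu_{lk}},
\end{equation}
where the second term is present only if $l\in A_\alpha$. Every $\bra{q_{ij}}$ with $i\ne l$ annihilates this vector. For the second term this is because the memory states differ. On the first term it gives $\sqrt{\eps\lambda_i}\,\bra j_b(P_\alpha+\eps J_\alpha)\ket{l,i}$, which vanishes because $i$ is idle and $J_\alpha$ leaves $b$ in the level $i\ne j$. For $i=l$ we have $\bra l_\tb\ket{\Phi_l}=0$, and so $\bra l_\tb\ket{q_{lj}}=\sqrt\eps\ket j_b\ket0$. Applying $\bra l_\tb Q'_\beta$ to Eq.~(\ref{step}), summing over $l$ and using $A_\alpha\cap B_\beta=I_{\alpha\beta}$, we find
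\begin{equation}\label{key}
L(Q'_\beta,P'_\alpha)=L(Q_\beta+\eps K_\beta,P_\alpha+\eps J_\alpha)
+\eps(1-\eps)\sum_{i\in I_{\alpha\beta}}\sqrt{1-\lambda_i}\,R_i\ket{\chi_i}\ket0 .
\end{equation}
The memory is in the state $\ket0$ in every term, and we omit it while choosing the $\chi_i$.

The first term of Eq.~(\ref{key}) does not depend on the $\chi_i$. To estimate it, note that $L(K_\beta,J_\alpha)=0$, since $K_\beta$ annihilates each $\ket{j,j}$, and that
\begin{align}
L(Q_\beta,J_\alpha)&=\sum_{i\in A_\alpha}\proj i_rQ_\beta^\sharp\ket\Phi-\sum_{i\in A_\alpha}\sqrt{\lambda_i}\,\proj i_rQ_\beta^\sharp\ket{i,i},\nonumber\\
L(K_\beta,P_\alpha)&=P_\alpha\sum_{i\in B_\beta}\sqrt{\lambda_i}\ket{i,i}-\sum_{i\in B_\beta}\sqrt{\lambda_i}\,\proj i_bP_\alpha\ket{i,i}.
\end{align}
In each line the first term has norm at most one. So does the second, which is a sum of orthogonal vectors of norms at most $\sqrt{\lambda_i}$. The vector $\zeta=Q^\sharp_\beta P_\alpha\ket\Phi-L(Q_\beta+\eps K_\beta,P_\alpha+\eps J_\alpha)$ therefore has norm at most $\gamma_{\alpha\beta}+4\eps$.

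The operator $G=\sum_{i\in I_{\alpha\beta}}\sqrt{1-\lambda_i}\,R_i$ is diagonal in the levels of $b$. Its eigenvalue on level $k$ is at least $\sum_{i\in I_{\alpha\beta},\,i\ne k}(1-\lambda_i)\ge|I_{\alpha\beta}|-2$. By Eq.~(\ref{size}), the vector $z=G^{-1}\zeta/[\eps(1-\eps)]$ has norm at most one. For $i\in I_{\alpha\beta}$ choose
\begin{equation}
\ket{\chi_i}=R_i\ket z+\sqrt{1-\|R_iz\|^2}\;\ket{i,i}.
\end{equation}
This is a unit vector with $R_i\chi_i=R_iz$, so the last term of Eq.~(\ref{key}) equals $\zeta$. The choices for different pairs $(\alpha,\beta)$ do not conflict, since the $I_{\alpha\beta}$ are disjoint. This proves Eq.~(\ref{target}) for $\alpha,\beta\ge1$.

By Eqs.~(\ref{marg}) and (\ref{same}), the two sides of Eq.~(\ref{target}) have the same sum over $\beta$ and the same sum over $\alpha$. Hence the series with $\alpha=0$ or $\beta=0$ also converge and satisfy Eq.~(\ref{target}). Finally, Eq.~(\ref{D}) is diagonal because the $Q_\beta^\sharp$ are mutually orthogonal. \epf

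\begin{corollary}\label{cor}
(a) Let $d=\infty$, as for a thermal bosonic mode. For every $0<\eps<1$, every pair of measurements of finite range has a consistent implementation obeying Eq.~(\ref{approx}), and there are consistent tests with errors $\eps_1=\eps_2=\eps$, both of which succeed with certainty.

(b) Let $d$ be finite, and let $\eps_*$ be the infimum of the common errors of consistent tests. For any $\lambda_i$ we have $\eps_*\ge\gamma/(d+2)$, and $\eps_*\le\gamma/(d-8)$ if $d\ge14$.
\end{corollary}

\pf In (a) there are infinitely many idle levels, so Eq.~(\ref{size}) can always be met. When Theorem~\ref{thm2} is applied to the sharp tests, the result satisfies Eq.~(\ref{test}), because $J_1\le\bar\Pi_1$ and $K_1\le\bar\Pi_2$.

For the upper bound in (b), let $I_{11}$ contain all $d$ levels and take $\eps=\gamma/(d-8)$. Then $\eps(d-2)\le2$, so $\eps(1-\eps)(d-2)-4\eps\ge\eps(d-8)=\gamma$, which is Eq.~(\ref{size}).

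For the lower bound, take consistent tests with common error $\eps$. The maps $\Delta_1=(P-\Pi_1)\ket0$ and $\Delta_2=(Q-\Pi_2)\ket0$ have norm at most $\sqrt\eps$. The operators $\delta_j=\bra0\Delta_j$ have norm at most $\eps$ and annihilate $\ket\Phi$. Insert
\begin{equation}
\bra0\bar Q\bar P\ket0=\bar\Pi_2\bar\Pi_1-\bar\Pi_2\delta_1-\delta_2\bar\Pi_1+\Delta_2^\dagger\Delta_1
\end{equation}
in place of $XY$ in Eq.~(\ref{L}). The left side gives zero, since $\xi=0$. On the right, the first term gives a vector of norm $\gamma$, and the last gives a sum of $d$ vectors of norm at most $\eps$. By Eq.~(\ref{marg}), the two middle terms give
\begin{equation}
L(\Pi_2,\delta_1)=\big(\bra\Phi_{\tb b}\,\delta_1\ket\Phi_{\tb b}\big)\ket{\Phi,0},\qquad
L(\delta_2,\Pi_1)=\Big(\sum_i\lambda_i\bra i_\tb\,\delta_2\ket i_\tb\Big)\ket{\Phi,0}.
\end{equation}
The operators in parentheses act on $r$ and on $b$, respectively, and have norm at most $\eps$. Thus $\gamma\le(d+2)\eps$. \epf

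The necessary error is therefore $(\gamma/d)\,[1+O(1/d)]$, uniformly in the $\lambda_i$. What makes it small is the number of available levels, even when the entanglement entropy stays bounded.

It is familiar that unsharpness can make observables compatible \cite{Busch}, and finite precision has been used to question other no-go arguments \cite{Meyer}. The relation between nearly and exactly consistent histories is studied in \cite{McE}. The situation here is different, since the sharp histories violate consistency at order one, and it is the final state that turns a small change of the apparatus into a complete cancellation.

\section{Conclusion}\label{sec4}

We have determined when the AMPS measurements have consistent probabilities in the model of Bousso and Stanford. For maximally entangled modes the answer is Eq.~(\ref{threshold}), and for a thermal bosonic mode any nonzero error suffices. This strengthens the conclusion of Cohen and Nowakowski \cite{CN}. The probabilities satisfy the decoherence criterion itself, they survive the Gottesman-Preskill correction, they are causal, and they confirm both unitarity and a smooth horizon with certainty. In contrast to \cite{Alm,Cha}, no other interior is needed.

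The limits of these results should be kept in mind. They show that a suitable apparatus exists, and they say nothing about its complexity or that of extracting $r$. They do not make every apparatus consistent: the sharp tests remain inconsistent, and by Lemma~\ref{lem} the ABL rule is then acausal. Theorem~\ref{thm2} relies on the form of Eq.~(\ref{bc}) at high levels, and Corollary~\ref{cor}(b) gives the cost of a cutoff. It also shows that for $d=\infty$ the ABL probabilities depend discontinuously on the apparatus. For general measurements we therefore claim only that Eq.~(\ref{target}) can be attained, whereas for the AMPS tests consistency forces the result. What is excluded is an argument against the final state proposal based on the claim that the two entanglements of one Hawking quantum cannot be verified, in this order, with well-defined probabilities.

\end{document}
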